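# A short proof that QSSEP converges to its free continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard's theorem identifies the scaling limit of the quantum symmetric simple exclusion process (QSSEP) with a process driven by free Brownian motion over $L^\infty[0,1]$. We prove it from one trace identity, which holds in the same form on the lattice and in the free model. On eigenfunctions of the Laplacian, the identity becomes a scalar linear ODE, and the theorem follows by induction. The proof covers the periodic, closed and open cases and gives convergence uniformly in space. It also establishes the large-$N$ factorization that the original argument assumes.

## 1. The theorem

### The two models

Both models of [1] solve

$$
dG=i[dX,G]+\Big(\sigma(EG)-\tfrac12\{\sigma(1),G\}\Big)dt+\Big(B-\tfrac12\{V,G\}\Big)dt. \tag{1}
$$

Here $E$ is a conditional expectation onto an algebra $\mathcal D$ of functions on $[0,1]$, and

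$$V=V_a+V_b,\qquad B=n_aV_a+n_bV_b .$$

In the periodic and closed cases $V_a=V_b=0$. In the open case we fix densities $n_a,n_b$ and rates $\nu_a,\nu_b>0$.

**Lattice model.** $G$ is an $N\times N$ matrix, indexed by the sites $x=i/N$, and $E$ takes the diagonal part. We identify a diagonal matrix with a step function on the cells $((i-1)/N,i/N]$. A continuous function $f$ is inserted as $\operatorname{diag}f(i/N)$. With matrix units $e_{ij}$ and independent standard complex Brownian motions $W^j$,

$$
X_t=\sum_j\big(e_{j+1,j}W^j_{N^2t}+e_{j,j+1}\overline{W}{}^j_{N^2t}\big),\qquad 
\sigma(f)(x)=N^2\sum_{y\sim x}f(y).
$$

The edges form a cycle in the periodic case and a path otherwise. In the open case $V_a=N^2\nu_ae_{11}$ and $V_b=N^2\nu_be_{NN}$. Thus $G_t$ is discrete QSSEP at microscopic time $N^2t$. We put $\varepsilon=N^{-2}$.

**Free model.** Here $\mathcal D=L^\infty[0,1]$, and $X$ is the $\mathcal D$-valued free Brownian motion with $E[X_sfX_t]=(s\wedge t)\sigma(f)$, where $\sigma=\varepsilon^{-1}e^{\varepsilon\partial^2}$. The heat kernel is periodic, Neumann or Dirichlet in the periodic, closed or open case respectively. In the open case

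$$V_a(x)=\varepsilon^{-1}\nu_a\rho_\varepsilon(x),\qquad V_b(x)=\varepsilon^{-1}\nu_b\rho_\varepsilon(1-x),$$

where $\rho_\varepsilon\ge0$ is a bounded mollifier of the Dirac mass. The solution $G_t$ is the process called $\phi_t$ in [1].

The mollifier is left unspecified in [1]. We take any one such that:

- **(M1)** $\varepsilon^{-1}\rho_\varepsilon\to0$ uniformly on $[\eta,1]$, for every $\eta>0$.
- **(M2)** $\rho_\varepsilon\to\infty$ uniformly on $[0,w]$, for some $w=w(\varepsilon)$ with $w/\varepsilon^{3/4}\to\infty$.

Examples are the Gaussian of width $\sqrt\varepsilon$, and $r^{-1}\rho(x/r)$ for any continuous, compactly supported $\rho\geq 0$ with $\rho(0)>0$ and any width $\varepsilon^{3/4}\ll r\ll1$. For narrower widths the theorem is false (Section 6).

**Initial data.** The free model starts from a real function $\phi_0\in L^\infty[0,1]$. The lattice model starts from uniformly bounded Hermitian matrices with the matching moments:

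$$
\tfrac1N\operatorname{Tr}(f_1G_0\cdots f_nG_0)\to\int_0^1\phi_0^n\,f_1\cdots f_n\quad\text{for all continuous }f_j. \tag{2}
$$

For example, take $G_0=\operatorname{diag}\phi_0(i/N)$ if $\phi_0$ is piecewise continuous, or the cell averages of $\phi_0$ in general.

We write $\mathbb E$ for the average over the lattice noise. In the free model it does nothing.

**Theorem.** *Let $p\ge0$, and let $\Delta_1,\dots,\Delta_p$ be continuous on $[0,1]$ (and, as in [1], periodic in the periodic case). Put $A_t=G_t\Delta_1G_t\cdots\Delta_pG_t$. In each of the three cases, and for every $t>0$, there is a continuous function $c_t$ on $[0,1]$, the same for both models, such that*

$$\|\mathbb E\,EA_t-c_t\|_\infty\to0\qquad(\varepsilon\to0).$$

*Moreover, $\int_0^T\mathbb E\|EA_t-c_t\|_2^2\,dt\to0$ for every $T$.*

In particular, whenever $i/N\to x\in[0,1]$, the lattice moment $\mathbb E(A_t)_{ii}$ tends to the value at $x$ of $\lim_{\varepsilon\to0}E[\phi_t\Delta_1\phi_t\cdots\Delta_p\phi_t]$. This is Theorem 1.1 of [1]. At $t=0$ that statement only says that the initial data match.

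### Previous results and what is new

The theorem is due to Bernard [1], and his is the only argument for it that I know. He derives a nonlinear hierarchy of PDEs twice, once by operator-valued Itô calculus and once on the lattice, and observes that the results agree. The hierarchy first appeared in [3, 4]. The open model and its steady state were studied in [2, 5].

The argument of [1] assumes that the limits exist, that the local moments are cyclically invariant, and that lattice expectations factorize at large $N$. It also relies on uniqueness for the hierarchy, which it does not prove. More recently, McCulloch [6] derived self-averaging of charge statistics and entropies in QSSEP by a saddle-point argument.

The present proof replaces the two derivations by one scalar computation (Lemma 1). It replaces the hierarchy by a scalar linear ODE (Section 4). It needs no free cumulants, local moment kernels, dressed Lindbladians or uniqueness theorem. The remaining lemmas prove what [1] assumes, and they come from inserting suitable test functions into Lemma 1. The uniform convergence, the proof of factorization and the threshold $\varepsilon^{3/4}$ appear to be new.

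Two observations are taken from the appendices of [1]: the two Itô rules have the same form, and the conjugation can be moved onto the test functions. Solving triangular ODEs for traces follows Biane's treatment of unitary Brownian motion [7]. Lemmas 2 and 3 play the role of the replacement lemma of hydrodynamic limits [8].

## 2. One identity for both models

Write $\tau(a)=\int_0^1Ea$, $\langle f,g\rangle=\int_0^1fg$ and $\nabla f(x,y)=f(y)-f(x)$. Set

$$Lf=\sigma(f)-\sigma(1)f,\qquad \iint f(x)g(y)\,dJ=\langle f,\sigma(g)\rangle .$$

So $L$ is a Markov jump generator and $J$ is its symmetric jump measure. On the lattice, $J$ gives mass $N$ to each ordered pair of neighbours.

For an increment $\xi=X_{t+s}-X_t$ and for $a,b$ adapted at time $t$,

$$
\mathbb E\tau(\xi a)=0,\qquad \mathbb E\tau(\xi a\xi b)=s\,\mathbb E\tau(\sigma(Ea)\,b). \tag{3}
$$

On the lattice this is a direct calculation, and it gives the Itô rule $dX\,a\,dX=\sigma(Ea)\,dt$. In the free model it follows from the freeness of $\xi$ from the past. We need only two other standard facts about operator-valued semicircular families [9, 10]: $\tau$ is a faithful trace because $\sigma$ is symmetric, and $\|\xi\|\le2\|s\sigma(1)\|^{1/2}$.

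We use the Hölder and Cauchy–Schwarz inequalities in the forms

$$
\|E[afb]\|_q\le\|afb\|_q\le\|a\|\,\|b\|\,\|f\|_q,\qquad |E[ab]|\le\|b\|\,E[aa^*]^{1/2}. \tag{4}
$$

**A norm bound.** Fix $\varepsilon$. By (3), the usual Picard iteration in $L^2$ gives a unique solution of the linear equation (1), and the Euler scheme converges to it in $L^2$. Now consider the scheme whose step of length $s$ is

$$
G\mapsto e^{i\xi}Ge^{-i\xi},\quad\text{followed by}\quad G\mapsto e^{-sV/2}Ge^{-sV/2}+\int_0^se^{-rV}B\,dr. \tag{5}
$$

Let $K$ bound $\|G_0\|$, $|n_a|$ and $|n_b|$. Since $|B|\le KV$, both maps preserve $-K\le G\le K$. By (3), the step (5) differs from an Euler step by a martingale difference of size $O(s)$ plus an error $O(s^{3/2})$. By Gronwall's lemma the two schemes have the same limit. Hence

$$\|G_t\|\le K\quad\text{for all }t\text{ and }\varepsilon .$$

**The identity.** For $f_1,\dots,f_n\in\mathcal D$ put

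$$F_t(f_1,\dots,f_n)=\tau(f_1G_t\cdots f_nG_t).$$

Let $A_{jl}=Gf_{j+1}G\cdots f_{l-1}G$ be the part of this cyclic word strictly between $f_j$ and $f_l$. Let $A_{jj}$ be the whole cyclic word with $f_j$ removed, so that $F=\langle f_j,EA_{jj}\rangle$.

**Lemma 1.** *In both models,*

$$
dF=\Big(\sum_j\langle (L-V)f_j,EA_{jj}\rangle+\Gamma+\sum_jF^{(j)}\Big)dt+dM, \tag{6}
$$

*where $F^{(j)}$ is $F$ with its $j$-th factor $G$ replaced by $B$, and*

$$
\Gamma=\sum_{j<l}\iint\nabla f_j\,\nabla f_l\;EA_{jl}(x)\,EA_{lj}(y)\,dJ .
$$

*In the free model $M=0$. On the lattice $M$ is a martingale with*

$$
d[M,\bar M]\le n\sum_j\sum_{x\sim y}|\nabla f_j(x,y)|^2\,|(A_{jj})_{xy}|^2\,dt. \tag{7}
$$

*Proof.* By cyclicity, conjugating every $G$ by $e^{i\xi}$ is the same as replacing every $f_j$ by

$$e^{-i\xi}f_je^{i\xi}=f_j-i[\xi,f_j]-\tfrac12[\xi,[\xi,f_j]]+O(\|\xi\|^3).$$

Contract the quadratic terms using (3). The term $-\frac12[\xi,[\xi,f_j]]$ gives $s\,Lf_j$. A product of two first-order terms, $-\tau([\xi,f]a[\xi,g]b)$, gives

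$$
s\iint\big(f(x)g(x)+f(y)g(y)-f(x)g(y)-f(y)g(x)\big)\,Ea(x)\,Eb(y)\,dJ ,
$$

and the bracket is $\nabla f\,\nabla g$. The second map in (5) gives the terms containing $V$ and $B$.

In the free model the terms linear in $\xi$ vanish, and summing over the steps of (5) gives (6). On the lattice the same expansion is Itô's formula, and the linear terms are

$$dM=-\frac iN\sum_j\sum_{x\sim y}\nabla f_j(x,y)\,(A_{jj})_{yx}\,dX_{xy}.$$

The martingales $X_{xy}$ are orthogonal and $|dX_{xy}|^2=N^2dt$, which gives (7). ∎

## 3. From traces to diagonal entries

From now on, fix one of the three cases and **any sequence of models with $\varepsilon\to0$, in which lattice and free models may be mixed**. All limits are taken along this sequence. It suffices to prove convergence, since interleaving two sequences shows that their limits agree. Times lie in a fixed interval $[0,T]$, and constants $C$ do not depend on $\varepsilon$.

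Let $\mathcal T$ be the space of smooth functions on $[0,1]$ that

- extend smoothly to the circle, in the periodic case;
- satisfy $f'(0)=f'(1)=0$, in the closed case;
- vanish near $0$ and $1$, in the open case.

### Facts about one random walk

Let $d(x,y)$ be the distance on the circle or the interval. In every model $\int d(x,y)^2\sigma(x,dy)\le2$. So for $f,g\in\mathcal T$,

$$
\Big|\iint\nabla f\,\nabla g\;a(x)b(y)\,dJ\Big|\le C\|a\|_1\|b\|_\infty , \tag{8}
$$

and likewise with $a$ and $b$ exchanged. By Taylor's formula, this integral tends to $2\int f'g'ab$ if $a,b$ are bounded and continuous on $(0,1)$. Similarly, $Lf$ stays bounded and tends to $f''$ in $L^1$. Finally, $\|Vf\|_\infty\to0$ and $\|Bf\|_\infty\to0$; in the free open model this is (M1).

Let $L^\circ=L$, except in the free open model, where $L^\circ$ is defined with the Neumann kernel. The Neumann kernel dominates the Dirichlet kernel. Their difference is $O(e^{-c/\varepsilon})$ when one argument stays in a compact subset of $(0,1)$.

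Put $P_s=e^{sL^\circ}$, let $H_s$ be the periodic or Neumann heat semigroup, and define

$$|h|_*=\|h\|_1+\iint d(x,y)\,|\nabla h|\,dJ .$$

For $0<s\le1$ and $h\in\mathcal D$ we claim that

$$
|P_sh|_*\le Cs^{-1/2}\|h\|_1,\qquad \sup_{\|h\|_\infty\le1}\|P_sh-H_sh\|_\infty\to0 . \tag{9}
$$

Extend $h$ to $\mathbb R$, periodically or by reflection. Then $P_s$ is convolution with a compound Poisson law $\pi_s$, whose jumps have rate $O(1/\varepsilon)$ and variance $O(\varepsilon)$. The first claim follows if a shift by a possible jump $z$ changes $\pi_s$ by at most $C(|z|+\sqrt\varepsilon)/\sqrt s$ in total variation. We check this in each model.

- On the lattice, $\pi_s$ is the law of $(m-m')/N$, with $m,m'$ independent Poisson variables of mean $r=N^2s$. Shifting $m$ by one costs the mean of $|1-m/r|$, which is at most $r^{-1/2}$.
- In the free model, $\pi_s$ is a mixture of centred Gaussians of variance $2m\varepsilon$, with $m$ Poisson of mean $s/\varepsilon$. Given $m\ge0$, the shift costs at most $C(|z|+\sqrt\varepsilon)/\sqrt{(m+1)\varepsilon}$. The mean of $1/(m+1)$ is at most $\varepsilon/s$.

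On the lattice, the second claim is the local central limit theorem together with Scheffé's lemma. In the free model it holds because $m\varepsilon\to s$ in probability.

### Two estimates

In the rest of this section, $f_0,\dots,f_p\in\mathcal T$ and

$$A_t=G_tf_1G_t\cdots f_pG_t,\qquad u_t=f_0\,EA_t .$$

By (7), the noise in the diagonal of $A$ is controlled by the entries next to the diagonal. We first show that these entries are small.

**Lemma 2.** *On the lattice,* $\displaystyle\int_0^T\frac1N\sum_{x\sim y}\mathbb E|(A_t)_{xy}|^2\,dt\to0$.

*Proof.* Fix a real $\chi\in C_c^\infty(0,1)$. For integers $-N/2<k\le N/2$ put $h_k=\chi e^{2\pi ikx}$ and $\lambda_k=4N^2\sin^2(\pi k/N)\ge16k^2$. Consider

$$
D_k=\mathbb E\,\tau(h_kA\bar h_kA^*)=\frac1N\sum_{x,y}\chi(x)\chi(y)\,e^{2\pi ik(x-y)}\,\mathbb E|A_{xy}|^2 .
$$

We have $Lh_k=-\lambda_kh_k+O(1+|k|)$, and on every edge

$$N^2|\nabla h_k|^2=\lambda_k\,\chi(x)\chi(y)+N^2(\nabla\chi)^2 .$$

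Apply (6) to $D_k$. Apart from the terms with $Lh_k$, $L\bar h_k$ and $\nabla h_k\nabla\bar h_k$, every term is $O(1+|k|)$. Therefore

$$
\frac{dD_k}{dt}=\lambda_k(Q-2D_k)+O(1+|k|),\qquad Q=\frac1N\sum_{x\sim y}\chi(x)\chi(y)\,\mathbb E\big[A_{xx}\overline{A_{yy}}\big].
$$

Since $D_k$ and $Q$ are bounded, this gives

$$\int_0^T(2D_k-Q)\,dt=O\Big(\frac1{1+|k|}\Big).$$

Multiply by $N^{-1}\cos(2\pi k/N)$ and sum over $k$. The term $Q$ drops out because it does not depend on $k$. What remains is

$$\int_0^T\frac1N\sum_{x\sim y}\chi(x)\chi(y)\,\mathbb E|A_{xy}|^2\,dt=O\Big(\frac{\log N}N\Big).$$

The entries of $A$ are bounded, so letting $\chi$ increase to $1$ finishes the proof. ∎

**Lemma 3.** *For $0<\delta\le\min(t,1)$,*

$$\|u_t-P_\delta u_{t-\delta}-Z_t\|_\infty\le C\sqrt\delta ,$$

*where $\mathbb EZ_t=0$ and, for each fixed $\delta$, $\int_\delta^T\mathbb E\|Z_t\|_2^2\,dt\to0$.*

*Proof.* For $h\in\mathcal D$, apply (6) to $\langle h,u\rangle=F(hf_0,f_1,\dots,f_p)$. The product rule

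$$L(hf_0)=f_0Lh+hLf_0+\int\nabla h\,\nabla f_0\;\sigma(\cdot,dy)$$

gives $\|L(hf_0)-f_0L^\circ h\|_1\le C|h|_*$. The terms of $\Gamma$ containing $\nabla(hf_0)$ are also $O(|h|_*)$. All other drift terms are $O(\|h\|_1)$, by (4) and (8). Hence

$$
d\langle h,u\rangle=\big(\langle L^\circ h,u\rangle+O(|h|_*)\big)\,dt+dM(h). \tag{10}
$$

Use the test function $P_{t-s}h$ at time $s$, and integrate over $[t-\delta,t]$. By (9),

$$
\langle h,u_t-P_\delta u_{t-\delta}\rangle=O(\sqrt\delta\,\|h\|_1)+\int_{t-\delta}^tdM_s(P_{t-s}h).
$$

Define $Z_t$ by writing the last integral as $\langle h,Z_t\rangle$. This proves the inequality, and $\mathbb EZ_t=0$. In the free model $Z_t=0$.

On the lattice, (7) and (4) give

$$
d[M(h),\overline{M(h)}]\le C\Big(\sum_{x\sim y}|\nabla h|^2|A_{xy}|^2+N^{-1}\|h\|_2^2\Big)ds .
$$

Let $p_r(z,x)$ be the symmetric kernel of $P_r$. Take $h=p_{t-s}(z,\cdot)$ and average over $z$, which yields

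$$
\mathbb E\|Z_t\|_2^2\le C\int_0^\delta\Big(\sum_{x\sim y}\|p_r(\cdot,x)-p_r(\cdot,y)\|_2^2\;\mathbb E|(A_{t-r})_{xy}|^2+\frac{\operatorname{Tr}P_{2r}}N\Big)dr .
$$

The eigenvalues of the discrete Laplacian give $\operatorname{Tr}P_{2r}\le Cr^{-1/2}$. For $x\sim y$, the spectral theorem gives

$$
\int_0^\infty\|p_r(\cdot,x)-p_r(\cdot,y)\|_2^2\,dr=\frac12\sup_f\frac{(f(x)-f(y))^2}{\langle f,-Lf\rangle}\le\frac1{2N},
$$

where $f$ ranges over real nonconstant functions. Now integrate over $t$ and apply Lemma 2. ∎

Let $(\mathrm S_n)$ be the following statement:

> For all $t\ge0$ and all continuous $f_1,\dots,f_n$, the trace $F_t(f_1,\dots,f_n)$ converges in probability to a constant.

The traces are bounded, so this is the same as convergence in mean.

**Corollary 4.** *Assume $(\mathrm S_{p+1})$. There are uniformly bounded functions $c_t$ such that, for $t>0$ and every $f_0\in\mathcal T$, the function $f_0c_t$ is continuous and*

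$$\|f_0\,\mathbb E\,EA_t-f_0c_t\|_\infty\to0,\qquad\int_0^T\mathbb E\|EA_t-c_t\|_2^2\,dt\to0 .$$

*Proof.* The functions $EA_t$ are uniformly bounded. So $(\mathrm S_{p+1})$ defines $c_t\in L^\infty$ by $\langle h,EA_t\rangle\to\langle h,c_t\rangle$ for continuous $h$.

Put $b_t=H_\delta(f_0c_{t-\delta})$, which is a continuous function. The kernels $H_\delta(x,\cdot)$ form a compact subset of $C[0,1]$. Together with (9), this gives $\mathbb E\|P_\delta u_{t-\delta}-b_t\|_\infty\to0$. Lemma 3 now yields

$$
\limsup\|\mathbb Eu_t-b_t\|_\infty\le C\sqrt\delta,\qquad\limsup\int_\delta^T\mathbb E\|u_t-b_t\|_2^2\,dt\le C\delta .
$$

Passing to the weak limit in the first bound gives $\|f_0c_t-b_t\|_\infty\le C\sqrt\delta$. Letting $\delta\to0$ shows that $f_0c_t$ is continuous and gives both convergences for $u_t$. To remove $f_0$ from the second, take $f_0=1$, or let $f_0$ increase to $1$ in the open case. ∎

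## 4. The induction: periodic and closed cases

Assume $(\mathrm S_m)$ for all $1\le m<n$. For $n=1$ this assumes nothing. Take $f_1,\dots,f_n\in\mathcal T$ in (6).

The terms containing $V$ or $B$ tend to zero. By (7), $d[M,\bar M]\le CN^{-1}dt$. For $j\ne l$, the word $A_{jl}$ has fewer than $n$ factors $G$, so Corollary 4 gives a limit $c^{jl}_s$ for $EA_{jl}$. By (8) and the sentence after it,

$$
\int_0^T\mathbb E|\Gamma_s-\gamma_s|\,ds\to0,\qquad\gamma_s=2\sum_{j<l}\int_0^1f_j'\,f_l'\,c_s^{jl}\,c_s^{lj}.
$$

Note that $\gamma_s$ is deterministic.

Choose constants $\mu_j\geq 0$, write $f_j''=-\mu_jf_j+r_j$, and put $\mu=\sum_j\mu_j$. Then (6) is a scalar linear equation for $F$. Variation of constants and (2) give

$$
F_t=e^{-\mu t}\int_0^1\phi_0^nf_1\cdots f_n+\int_0^te^{-\mu(t-s)}\Big(\gamma_s+\sum_j\langle r_j,EA_{jj}(s)\rangle\Big)ds+o(1), \tag{11}
$$

where $o(1)$ tends to zero in mean.

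Take $f_j=e^{2\pi ik_jx}$ in the periodic case and $f_j=\cos(\pi k_jx)$ in the closed case, with $k_j$ an integer and $\mu_j$ the corresponding eigenvalue. Then $r_j=0$, so (11) shows that $F_t$ converges to a constant.

These functions span a dense subspace of $L^1$, and by (4)

$$|F_t|\le K^n\|f_j\|_1\prod_{l\ne j}\|f_l\|_\infty . \tag{12}$$

Approximating one argument at a time gives $(\mathrm S_n)$, which completes the induction.

Corollary 4 with $f_0=1$ now proves the theorem for $\Delta_j\in\mathcal T$. Uniform approximation extends it to continuous $\Delta_j$. **This proves the theorem in the periodic and closed cases.** ∎

## 5. The open case

Here we need one more input: near an endpoint, $G$ is close to the reservoir density. We state the estimates at $0$. Those at $1$ are symmetric.

### The boundary estimate

**Lemma 5.** *Let $m_t=\mathbb E\,E[(G_t-n_a)^2]$. Then*

$$m_t(x)\le C(1+1/t)\,(x+o(1)),$$

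*uniformly in $x$ and $t>0$.*

*Proof.* The process $Y=G-n_a$ solves (1) with $B$ replaced by $(n_b-n_a)V_b$. Apply (6) to $\tau(hY\cdot1\cdot Y)$ with $h\ge0$. Here $\Gamma=0$ and $\tau(hYVY)\ge0$, so

$$\partial_tm\le(L-V)m+CV_b .$$

Below we construct, for small $\varepsilon$, a function $\psi$ such that

$$
2x-x^2\le\psi\le2x+o(1)\ \text{ on }[0,1],\qquad (L-V)\psi\le-1\ \text{ on }[0,\tfrac12]. \tag{13}
$$

Given $\psi$, set

$$\Psi_s=(1+8K^2)(1+1/t)\,\psi+4K^2(1-s/t),\qquad0\le s\le t .$$

Then $\Psi\ge4K^2\ge m$ both at $s=0$ and on $(\frac12,1]$. On $[0,\frac12]$ we have $\partial_s\Psi-(L-V)\Psi\ge1\ge CV_b$ for small $\varepsilon$. The maximum principle for the bounded jump generator $L$ gives $m_t\le\Psi_t$, which is the claim.

It remains to construct $\psi$. Let $q(x)=2x-x^2$.

*Lattice model.* Take $\psi=q+3/(\nu_aN)$. At interior sites $L\psi=-2$. At the first site $L\psi\le2N$ and $V\psi\ge3N$. So (13) holds.

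*Free model.* Shrinking $w$ in (M2), we may assume $w\le\sqrt\varepsilon$. Take

$$\psi=q+\beta\,(1+\mathbf 1_{(w,1]}),\qquad\beta=C_0\,\varepsilon^{3/2}/w^2 ,$$

with $C_0\ge1$ a large constant. Then $\beta\to0$, and $\varepsilon\le w\le\beta$ for small $\varepsilon$.

Let $\theta(x)=1-\varepsilon\sigma(1)(x)$. This is the probability that the diffusion with generator $\partial^2$, started at $x$, leaves $(0,1)$ by time $\varepsilon$. Thus $\theta(x)\le2e^{-x^2/4\varepsilon}$ for $x\le\frac12$. Since $q\ge0$ and $q''=-2$, Dynkin's formula gives $\varepsilon\sigma(q)\le q-2\varepsilon(1-\theta)$. Hence

$$Lq\le-2+2\theta\,(1+x/\varepsilon).$$

For $x\le w$, this gives $L\psi\le(2w+\beta)/\varepsilon\le3\beta/\varepsilon$. By (M2), $V\psi\ge4\beta/\varepsilon$ there, so $(L-V)\psi\le-1$.

For $w<x\le\frac12$, it gives $Lq\le-2+8\varepsilon^{-1}xe^{-x^2/4\varepsilon}$. By the method of images, for $y\le w$ the Dirichlet kernel equals, up to $O(e^{-c/\varepsilon})$,

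$$
(\pi\varepsilon)^{-1/2}e^{-(x^2+y^2)/4\varepsilon}\sinh\frac{xy}{2\varepsilon}\ \ge\ c\,\varepsilon^{-3/2}\,xy\,e^{-x^2/4\varepsilon}.
$$

Integrating over $y\in[0,w]$, we get

$$\beta\,L\mathbf 1_{(w,1]}(x)\le-\tfrac12cC_0\,\varepsilon^{-1}xe^{-x^2/4\varepsilon}+o(1).$$

If $C_0\ge16/c$, then $L\psi\le-2+o(1)$. This proves (13). ∎

Let $\omega=n_a$ on $[0,\frac12]$ and $\omega=n_b$ on $(\frac12,1]$. In $E[Gf_1G\cdots f_pG]$, replace the factors $G$ by $n_a$ one at a time, starting from the left. By (4), each replacement costs at most $C\,E[Y^2]^{1/2}$. So Lemma 5 gives, uniformly for $x$ within $2\eta$ of an endpoint,

$$
\mathbb E\Big|E[G_tf_1\cdots f_pG_t](x)-(\omega^{p+1}f_1\cdots f_p)(x)\Big|\le C\sqrt{(1+1/t)(\eta+o(1))}. \tag{14}
$$

The constant depends on the $f_j$ only through their sup norms.

Fix cutoffs $\chi_\eta\in\mathcal T$ with $0\le\chi_\eta\le1$, equal to $1$ on $[2\eta,1-2\eta]$, and satisfying $|\chi_\eta'|\le C/\eta$ and $|\chi_\eta''|\le C/\eta^2$.

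### The induction

In (11), take $f_j=\chi_\eta\sin(\pi k_jx)$ and $\mu_j=(\pi k_j)^2$. Then $r_j$ is supported within $2\eta$ of the endpoints. The sine is $O(\eta)$ there, so $\|r_j\|_1\le C$ uniformly in $\eta$.

By (14), we may replace $EA_{jj}(s)$ in (11) by the deterministic function $\omega^n\prod_{l\ne j}f_l$. The resulting error in $F_t$ is at most $C\sqrt\eta+o(1)$ in mean. By (12), removing the cutoffs from $F_t$ costs $O(\eta)+o(1)$. Hence there are constants $\Phi_\eta$ such that

$$\limsup\ \mathbb E\big|F_t(\sin\pi k_1x,\dots,\sin\pi k_nx)-\Phi_\eta\big|\le C\sqrt\eta .$$

It follows that $\Phi_\eta$ is Cauchy as $\eta\to0$ and that the trace converges to its limit. The sines span a dense subspace of $L^1$, so $(\mathrm S_n)$ follows as before. Thus Corollary 4 applies for every $p$.

### Test functions that do not vanish at the endpoints

Corollary 4 concerns $\Delta_j\in\mathcal T$. The next lemma lets us cut off a general $\Delta_j$.

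**Lemma 6.** *Let $t>0$, $f_0,\dots,f_j\in\mathcal T$, $R=f_0Gf_1\cdots f_jG$ and $g=1-\chi_\eta$. For small $\eta$, the nonnegative function $v=\mathbb E\,E[RgR^*]$ satisfies $\limsup\|v_t\|_\infty\le C\sqrt\eta$, with $C$ independent of $\eta$.*

*Proof.* Take $\eta<t/2$ so small that the support of $g$ is disjoint from those of the $f_i$. Repeat the derivation of (10) for $\langle h,v\rangle=\mathbb E\tau(hRgR^*)$, with $h\ge0$.

Terms in which $g$ is merely a factor are bounded as before, uniformly in $\eta$. This includes the terms containing $B$, since each $G$ is adjacent to some $f_i$ or $\bar f_i$. Three kinds of terms remain.

- The term containing $Vg$ is $-\mathbb E\tau(hRVgR^*)\le0$.
- The terms of $\Gamma$ containing $\nabla g$ involve only jumps between the support of $g$ and that of some $f_i$. On such pairs $J$ vanishes or has density $o(1)$. So these terms are $o(1)\|h\|_1$.
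- The term containing $Lg$ is $\langle h,S\rangle$, where $S=\mathbb E\,E[R(Lg)R^*]$.

Integrating as in Lemma 3, with $\delta=\eta$, we obtain for small $\varepsilon$

$$
0\le v_t\le P_\eta v_{t-\eta}+\int_0^\eta P_rS_{t-r}\,dr+C\sqrt\eta . \tag{15}
$$

By (4), $\|v_{t-\eta}\|_1\le C\eta$. Since $Lg=-L\chi_\eta$, the function $S$ stays bounded for fixed $\eta$, and

$$\|S\|_1\le\big\langle|\chi_\eta''|,\mathbb E\,E[R^*R]\big\rangle+o(1).$$

Now $R^*R\le C\,G|f_j|^2G$. On $[0,2\eta]$, where $f_j=0$, we have

$$E[G|f_j|^2G]=E[Y|f_j|^2Y]\le C\,E[Y^2].$$

So Lemma 5, used at both endpoints, gives $\|S_s\|_1\le C\eta^{-2}\cdot\eta\cdot\eta+o(1)=C+o(1)$ for $s\in[t/2,t]$.

By (9) and dominated convergence, we may replace $P$ by $H$ in (15) at a cost $o(1)$. The bound $\|H_r\|_{L^1\to L^\infty}\le Cr^{-1/2}$ finishes the proof. ∎

### End of the proof

Fix $t>0$ and write $U=\mathbb E\,E[G_t\Delta_1\cdots\Delta_pG_t]$. Call a sequence of functions *good* if it converges in $L^\infty$ to a continuous function. A sequence that can be approximated arbitrarily well by good sequences, in the sense of $\limsup\|\cdot\|_\infty$, is itself good.

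Let $f_0\in\mathcal T$. We claim that $f_0U$ is good whenever $\Delta_1,\dots,\Delta_j\in\mathcal T$ and the remaining $\Delta_l$ are continuous. We use downward induction on $j$. The case $j=p$ is Corollary 4.

Suppose the claim holds for $j+1$, and let $\Delta_{j+1}$ be continuous. The function $\chi_\eta\Delta_{j+1}$ is a uniform limit of elements of $\mathcal T$, so substituting it for $\Delta_{j+1}$ gives a good sequence. By (4) and Lemma 6, this substitution changes $f_0U$ by at most

$$C\,v_t^{1/2}\le C\eta^{1/4}+o(1).$$

This proves the claim for $j$.

Taking $j=0$, we find that $\chi_\eta U$ is good for all continuous $\Delta_1,\dots,\Delta_p$. By (14),

$$
\limsup\big\|U-\chi_\eta U-(1-\chi_\eta)\,\omega^{p+1}\Delta_1\cdots\Delta_p\big\|_\infty\le C\sqrt\eta .
$$

So $U$ is good, which is the first assertion of the theorem. The second follows from Corollary 4 and (4), by approximating each $\Delta_j$ boundedly in $L^2$ by elements of $\mathcal T$. **This proves the theorem in the open case.** ∎

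## 6. The condition on the mollifier's width is necessary

Suppose that, along some sequence, $\rho_\varepsilon$ is supported in $[0,r]$ with $r\le C\varepsilon^{3/4}$. Take $\phi_0=0$ and $n_a=n_b=1$, and let $I=[0,r]\cup[1-r,1]$.

In the free model, $u=EG$ satisfies $|u|\le1$, and $\partial_tu=Lu$ outside $I$. The Dirichlet kernel gives $\sigma(1)(x)\le C\varepsilon^{-3/2}\min(x,1-x)$. By the symmetry of $J$,

$$\frac d{dt}\int_{I^c}u\le2\int_I\sigma(1)\le Cr^2\varepsilon^{-3/2}\le C .$$

Hence $\limsup\int_0^1u_t\le Ct$.

The lattice limit solves the heat equation with initial value $0$ and boundary values $1$. Its mass is of order $\sqrt t$ for small $t$, so the two models cannot have the same limit. Therefore, among the compactly supported mollifiers $r^{-1}\rho(x/r)$ with $\rho(0)>0$ and $r\to0$, the theorem holds exactly when $r/\varepsilon^{3/4}\to\infty$.
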